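\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prf}{\noindent\textit{\textbf{Proof.}} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\begin{frontmatter}
\title{Working likelihoods for the joint estimation of conditional quantiles. A complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Asymmetric Laplace likelihood targets the correct quantile even when it is misspecified. Several multivariate likelihoods have been proposed to do the same for the marginal quantiles of a vector response, while exploiting the dependence among its components. This paper determines all likelihoods with that property, allowing arbitrary nuisance parameters and assuming no smoothness. A closed family of positive densities is Fisher consistent for the marginal quantiles if and only if it admits an explicit one-parameter shift of each independent component and an \emph{arbitrary} bounded reweighting of each dependent component. Any dependence therefore forces nonparametric margins. In regression, every closed parametric likelihood with dependent responses fails to be Fisher consistent even for the slopes, and so does the Multivariate Asymmetric Laplace likelihood. The parametric likelihoods that remain reduce to weighted quantile regressions, one equation at a time. By contrast, odds-ratio models with free margins are always Fisher consistent and, when correctly specified, carry the efficient information for the regression coefficients.
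\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent The regression quantile of Koenker and Bassett (1978) maximizes a likelihood built on the Asymmetric Laplace (AL) distribution. This fact underlies much of the likelihood-based and Bayesian work on quantile regression (Yu and Moyeed (2001)). It is useful because the data need not follow the AL law: the expected log-likelihood is maximized at the true quantile in any case (see Sriram et al. (2013) for the Bayesian counterpart).

\noindent With several responses, one would like a likelihood that keeps this property and also borrows strength across equations. For conditional means the Gaussian likelihood does both (Zellner (1962), Gouri\'eroux et al. (1984)). For quantiles, Waldmann and Kneib (2015) propose a bivariate construction, and Petrella and Raponi (2019) use the Multivariate Asymmetric Laplace (MAL) distribution of Kotz et al. (2001) as a working likelihood. The latter approach has been carried over to time series and risk forecasting (Ning (2020), Merlo et al. (2021)).

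\noindent Petrella and Raponi (2019) prove that the MAL location is the vector of marginal quantiles \emph{of the model}, and study robustness by simulation. It does not follow that the fitted location is the quantile vector \emph{of the data}; Han et al. (2026) exhibit this difference for a univariate mixture. The basic question has thus remained open: is there any likelihood with dependent components that estimates the marginal quantiles correctly under misspecification, and what must it look like?

\noindent The closest results are the following. Komunjer (2005) characterizes the quasi-likelihoods for one quantile of one response as the tick-exponential family. Fissler and Ziegel (2016) show, under smoothness conditions, that consistent losses for a vector of quantiles are sums of univariate losses, and Dimitriadis et al. (2020) deduce an efficiency gap for the associated M-estimators. These results concern criteria in which only the quantiles are estimated. They do not apply when scale, shape and dependence parameters are fitted jointly, since a profiled criterion is no longer the expectation of a loss. Indeed, the family of all densities is consistent and has dependent members. Battey and Reid (2024) give conditions for consistency when a nuisance component is misspecified. To our knowledge, no classification of the consistent models has been available.

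\noindent The goal of this paper is to give that classification (Theorem \ref{main}). If a response is independent of the others under the working density, one explicit parameter is enough to make its quantile consistent. If it depends on the others in any way, the model must allow its margin to be reweighted by every bounded function. There is no intermediate case.

\noindent It follows that the MAL likelihood is not Fisher consistent for any number $p\ge2$ of responses and any quantile levels. No closed parametric enlargement repairs it, and in regression the failure affects the slopes. The same obstruction rules out parametric likelihoods for two quantiles of a single response. We then show that a consistent parametric likelihood can only produce separate weighted quantile regressions. Finally, the semiparametric models singled out by the theorem do combine consistency with the efficient information of Chamberlain (1987), which Jun and Pinkse (2009) reach through moment conditions.

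\noindent Section \ref{prelim} fixes the notation and the notion of validity. Section \ref{char} states the characterization, Section \ref{reg} treats regression models, and Section \ref{concl} concludes. The Appendix contains the proofs.

\section{Preliminaries on working likelihoods and the AL distribution}\label{prelim}

\noindent Let $\cD$ be the set of densities on $\R^p$ that are positive almost everywhere, and fix levels $\tau_1,\dots,\tau_p\in(0,1)$. The marginal distribution functions $F_j$ of $f\in\cD$ are continuous and strictly increasing. Hence the vector $q(f)=(F_j^{-1}(\tau_j))_{j\le p}$ is well defined and is continuous in $f$ for the $L^1$ norm. It is the unique root $v$ of $E_f\psi(Y;v)=0$, where
\[
\psi_j(y;v)=\tau_j-\one\{y_j\le v_j\},\qquad j=1,\dots,p .
\]

\noindent We use two operations on densities. A \emph{rescaling} of $f$ in the coordinates $J\subset\{1,\dots,p\}$ is a density of the form
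\begin{equation}\label{resc}
f(y)\exp\Big\{\sum_{j\in J}\varphi_j(y_j)\Big\},\qquad \varphi_j \text{ bounded and measurable}.
\end{equation}
We write $\cS_J(f)$ for the set of these densities, and $\cS(f)$ when $J$ contains all coordinates. Rescaling changes the margins and preserves all odds ratios, as in the models of Chen (2007). Let
\[
J(f)=\{j:\ Y_j \text{ is not independent of } (Y_l)_{l\ne j} \text{ under } f\}.
\]
Since $j\notin J(f)$ means that $f$ factorizes, $J(f)$ is unchanged by rescaling.

\noindent For the second operation, let $\rho_j(z)=z(\tau_j-\one\{z<0\})$, let $\ell_j=\tau_j(1-\tau_j)e^{-\rho_j}$ be the standard AL density, and let $L_j$ be its distribution function. With $Z_j=L_j^{-1}\circ F_j$, the \emph{Laplace shift} of $f$ in coordinate $j$ is the rescaling
\begin{equation}\label{shift}
\Phi^j_tf(y)=f(y)\exp\big\{\rho_j(Z_j(y_j))-\rho_j(Z_j(y_j)-t)\big\},\qquad t\in\R .
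\end{equation}
It moves the law of $Z_j(Y_j)$ from the standard AL law to its translate by $t$, and keeps the conditional law of the other coordinates given $Y_j$. Therefore $\Phi^j_s\Phi^j_t=\Phi^j_{s+t}$, $q_j(\Phi^j_tf)=Z_j^{-1}(t)$, and
\begin{equation}\label{score}
\log(\Phi^j_tf/f)=\int_0^t\psi_j\big(\cdot\,;q(\Phi^j_sf)\big)\,ds .
\end{equation}
For $p=1$, the curve (\ref{shift}) is a tick-exponential family in the sense of Komunjer (2005). By (\ref{score}) it is also, up to parametrization, a universal least favorable submodel in the sense of van der Laan and Gruber (2016).

\noindent A \emph{working model} is any nonempty set $M\subset\cD$. When the data have density $h$, maximizing the expected log-likelihood amounts to approaching
\[
R(h)=\inf_{f\in M}\KL(h,f),\qquad \KL(h,f)=\int h\log(h/f).
\]
Under standard conditions this problem determines the limits of the maximum likelihood estimator and of the posterior (White (1982), Kleijn and van der Vaart (2006)). Call $f_n\in M$ a \emph{minimizing sequence} for $h$ if $\KL(h,f_n)\to R(h)$. We consider a weak and a strong form of Fisher consistency.
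\begin{itemize}
\item $M$ is \emph{valid} if, for every rescaling $h$ of a member of $M$, \emph{some} minimizing sequence satisfies $q(f_n)\to q(h)$.
\item $M$ is \emph{universally valid} if, for every $h\in\cD$ with $R(h)<\infty$, \emph{every} minimizing sequence satisfies $q(f_n)\to q(h)$.
\end{itemize}
Validity asks very little. It tests the model only on data whose odds ratios it specifies correctly, and it requires neither existence nor uniqueness of a maximizer.

\noindent The model is \emph{closed} if it contains every rescaling $h$ of one of its members with $R(h)=0$. This holds if $M$ is $L^1$-closed in $\cD$, by Pinsker's inequality. It also holds if the infimum $R(h)$ is attained for all such rescalings. The model is \emph{parametric} if $M=\{f_\theta:\theta\in\Theta\}$, where $\Theta$ is a $\sigma$-compact (for instance open or closed) subset of a Euclidean space and $\theta\mapsto f_\theta$ is $L^1$-continuous. Identifiability is not required.

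\section{Valid likelihoods for joint quantile estimation}\label{char}

\noindent The following theorem is the main result.

\begin{theorem}\label{main}
Let $M\subset\cD$ be a working model.
\begin{enumerate}
\item[(i)] If $M$ is valid and $f\in M$, then $R(h)=0$ for every Laplace shift $h$ of $f$ and for every $h\in\cS_{J(f)}(f)$.
\item[(ii)] If $M$ is closed, the following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is valid;
\item[(b)] $M$ is universally valid;
\item[(c)] $M$ contains all Laplace shifts of its members;
\item[(d)] for each $f\in M$, the model contains $\Phi^j_tf$ for all $j\notin J(f)$ and $t\in\R$, and it contains every rescaling of $f$ in the coordinates $J(f)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\prf In Appendix A.6.

\medskip
\noindent Condition (c) seems to call for only $p$ extra parameters. The difficulty is that shifts in dependent coordinates do not commute. If the quantile vector is steered around a small loop, the density does not return to its starting point: some mass moves between two thin strips. The proof shows that such loops generate every rescaling. This is the commutator idea of Chow (1939), which is needed here in infinite dimensions and without smoothness.

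\noindent The next proposition draws the consequences for the models used in practice.

\begin{proposition}\label{cons}
\begin{enumerate}
\item[(i)] If $M$ is valid and $j\in J(f)$ for some $f\in M$, then the $j$-th margins of the members of $M$ are $L^1$-dense in the set of all densities on $\R$.
\item[(ii)] If $M$ is valid, closed and parametric, then $Y_1,\dots,Y_p$ are independent under every member of $M$.
\item[(iii)] For $p\ge2$ and any levels $\tau_j$, no family of MAL densities is valid.
\end{enumerate}
\end{proposition}

\prf In Appendix A.6.

\medskip
\noindent Part (i) needs no closedness assumption. It excludes every model with unimodal margins that has a dependent member, such as AL margins joined by any family of copulas with positive densities other than independence. Part (iii) includes the MAL model with identity correlation matrix, because the common mixing variable still creates dependence.

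\noindent Two quantiles of the same response always have correlated exceedance indicators, and independence is then not an option.

\begin{proposition}\label{two}
Let $p=1$, and in the definition of validity let $q(f)$ be the pair of quantiles of $f$ at levels $\tau_1<\tau_2$. Then no closed parametric model is valid.
\end{proposition}

\prf In Appendix A.6.

\section{Maximum likelihood estimation in joint quantile regression}\label{reg}

\noindent Let the covariate take values in a set $\mathcal X$ that spans $\R^k$, $k\ge2$, with first entry equal to one. A \emph{design} consists of distinct points $x_1,\dots,x_m\in\mathcal X$ spanning $\R^k$, with probabilities $\pi_i>0$. For tuples $h=(h_i)$ and $f=(f_i)$ of conditional densities at these points, the criterion is
\begin{equation}\label{crit}
Q(h,f)=\sum_{i=1}^m\pi_i\KL(h_i,f_i).
\end{equation}

\subsection{Parametric likelihoods}

\noindent Consider densities $f_\theta(\cdot|x)\in\cD$ with $q(f_\theta(\cdot|x))=\beta(\theta)x$, where $\beta(\theta)$ is a $p\times k$ matrix. A \emph{test law} on a design is a tuple $h$ such that $h_i\in\cS(f_{\theta_0}(\cdot|x_i))$ for some common $\theta_0$, and $q(h_i)=\beta_*x_i$ for some matrix $\beta_*$. The linear quantile model is thus correctly specified.

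\noindent The regression model is \emph{valid} if, for every design and test law, some minimizing sequence of $\theta\mapsto Q(h,f_\theta)$ has $\beta(\theta_n)\to\beta_*$. It is \emph{valid for the slopes} if this is required only of the last $k-1$ columns. It is \emph{closed} if, for every test law, the infimum is attained whenever it is zero. It is \emph{parametric} if $\{f_\theta(\cdot|x)\}$ is parametric for each $x$.

\noindent In a location model with errors independent of the covariates, as in the simulations of Petrella and Raponi (2019), the intercept absorbs the bias. One might therefore hope that the slopes are always safe. They are not.

\begin{proposition}\label{slopes}
Suppose the regression model is valid for the slopes, and let $f=f_{\theta}(\cdot|x)$. Then every density in $\cS_{J(f)}(f)$ is an $L^1$ limit of densities $f_{\theta_n}(\cdot|x)$. In particular, the MAL regression model with $p\ge2$ is not valid for the slopes. A closed parametric model that is valid for the slopes has conditionally independent responses, for every $\theta$ and $x$.
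\end{proposition}

\prf In Appendix A.6.

\medskip
\noindent Conditionally independent responses could still share parameters. The next result, which holds exactly in finite samples, shows how little this can achieve.

\begin{proposition}\label{separate}
Suppose the regression model is valid, closed and parametric, with densities that are positive and continuous in $y$. Let $\hat\theta$ maximize the likelihood of a sample $(X_i,Y_i)_{i\le n}$ whose covariates span $\R^k$. Let $\hat F_{ij}$ be the $j$-th marginal distribution function of $f_{\hat\theta}(\cdot|X_i)$, and put $Z_{ij}=L_j^{-1}\circ\hat F_{ij}$. Then, for each $j$, the $j$-th row of $\beta(\hat\theta)$ minimizes
\begin{equation}\label{wqr}
b\longmapsto\sum_{i=1}^n\rho_j\big(Z_{ij}(Y_{ij})-Z_{ij}(X_i'b)\big),\qquad b\in\R^k .
\end{equation}
\end{proposition}

\prf In Appendix A.6.

\medskip
\noindent Where it exists, the gradient of (\ref{wqr}) is $-\sum_iw_{ij}X_i(\tau_j-\one\{Y_{ij}\le X_i'b\})$, with $w_{ij}$ the derivative of $Z_{ij}$ at $X_i'b$. This is the estimating function of a weighted univariate quantile regression. The other responses enter only through the weights.

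\subsection{Likelihoods with free margins}

\noindent Theorem \ref{main} also shows how dependence can be used. Fix a design and any family of tuples $(g_1,\dots,g_m)$ in $\cD$, for example MAL densities, whose only role is to specify odds ratios. Let $\mathcal M$ consist of all tuples $f$ such that $f_i\in\cS(g_i)$ for some tuple in the family and $q(f_i)=\beta(f)x_i$ for some matrix $\beta(f)$.

\begin{proposition}\label{free}
Let $h$ be a tuple in $\cD$ with $q(h_i)=\beta_*x_i$.
\begin{enumerate}
\item[(i)] If $\inf_{f\in\mathcal M}Q(h,f)<\infty$, every minimizing sequence satisfies $\beta(f_n)\to\beta_*$.
\item[(ii)] Suppose that $h\in\mathcal M$ and that the marginal densities of $h_i$ are continuous at their quantiles. Let $D_i$ be the diagonal matrix of their values there, and let $\Sigma_i$ be the covariance matrix of $\psi(Y;q(h_i))$ under $h_i$. Then, as $\Delta\to0$,
\[
\inf_{f\in\mathcal M:\ \beta(f)=\beta_*+\Delta}Q(h,f)=\frac12\sum_{i=1}^m\pi_i(\Delta x_i)'D_i\Sigma_i^{-1}D_i(\Delta x_i)+o(|\Delta|^2).
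\]
\end{enumerate}
\end{proposition}

\prf In Appendix A.6.

\medskip
\noindent The Hessian in (ii) is the efficient information for the restriction $E[\psi(Y;\beta X)|X]=0$ (Chamberlain (1987)). The off-diagonal entries of $\Sigma_i^{-1}$ carry the gain from joint estimation, and they have no counterpart in (\ref{wqr}).

\section{Conclusions}\label{concl}

\noindent A closed working likelihood for marginal quantiles cannot be parametric, dependent and Fisher consistent at once. Each pair of these properties is attainable: by the MAL model, by independent AL components, and by odds-ratio models with free margins. Estimates from the MAL and related models should therefore be read as relying on the distributional assumption.

\noindent The results concern densities with full support and, apart from Proposition \ref{separate}, population criteria. They do not measure the size of the bias, which may be small in a given application. The sampling theory of estimators based on Proposition \ref{free} is left for future work.

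\section*{Appendix. Proofs}

\noindent Throughout, $d(g,h)=\|\log(g/h)\|_\infty$, and $K$ denotes constants that may change from line to line. We write $f(S)$ for the probability of a set $S$ under $f$. Reducing to the partition $\{S,S^c\}$ gives the standard bound
\begin{equation}\label{dp}
h(S)\log\{1/f(S)\}\le\KL(h,f)+\log2 .
\end{equation}

\subsection*{A.1. Admissible curves}

\noindent A $d$-continuous curve $(h_t)_{0\le t\le T}$ in $\cD$ is \emph{admissible} if
\[
h_t=h_0\exp\Big\{\int_0^tu(s)'\psi\big(\cdot\,;q(h_s)\big)\,ds\Big\}
\]
for a bounded measurable \emph{control} $u:[0,T]\to\R^p$. Such a curve lies in $\cS(h_0)$, and its reversal is admissible. Laplace shifts are admissible by (\ref{score}).

\begin{lemma}\label{gron}
For an admissible curve there are a constant $K$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $f\in\cD$ and $0\le t<t+s\le T$,
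\[
\KL(h_{t+s},f)\le(1+Ks)\KL(h_t,f)+s\,\omega\big(s+|q(f)-q(h_t)|\big).
\]
\end{lemma}

\prf Assume $\KL(h_t,f)<\infty$. Put $a=h_{t+s}/h_t$, so that $|\log a|\le Ks$. Put $\Lambda=h_t\log(h_t/f)-h_t+f\ge0$, whose integral is $\KL(h_t,f)$. Then
\[
\KL(h_{t+s},f)=\KL(h_{t+s},h_t)+\int a\Lambda+\int(1-a)f .
\]
The first term is at most $\int(a-1)^2h_t\le Ks^2$. The second is at most $(1+Ks)\KL(h_t,f)$. Since $1-a\le-\log a$, the third is at most $Ks\sup_{t\le\sigma\le t+s}|E_f\psi(Y;q(h_\sigma))|$.

Now $|E_f\psi_j(Y;q(h_\sigma))|=f(S)$, where $S$ is the strip on which $y_j$ lies between $q_j(f)$ and $q_j(h_\sigma)$. The inequality $r\log r+1\ge1/2$ gives $f\le2(h_t+\Lambda)$, so $f(S)\le2h_t(S)+2\KL(h_t,f)$. The width of $S$ is at most $|q(f)-q(h_t)|+|q(h_t)-q(h_\sigma)|$. The claim follows because $h_t\le Kh_0$, and both $t\mapsto q(h_t)$ and the marginal distribution functions of $h_0$ are uniformly continuous. \done

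\noindent Call a set $C\subset\cS(f)$ \emph{stable} if it has the following properties.
\begin{enumerate}
\item[(C1)] If $h_n\in C$, $h\in\cS(f)$, $\sup_nd(h_n,h)<\infty$ and $h_n\to h$ almost everywhere, then $h\in C$. In particular, $C$ is $d$-closed.
\item[(C2)] An admissible curve that meets $C$ lies in $C$.
\end{enumerate}

\begin{lemma}\label{stable}
If $M$ is valid and $f\in M$, then $C=\{h\in\cS(f):R(h)=0\}$ is stable.
\end{lemma}

\prf For (C1), let $d(h_n,h)\le B$. For every $\tilde f\in M$,
\[
\KL(h,\tilde f)-\KL(h,h_n)\le e^B\int h_n\log_+(h_n/\tilde f)\le e^B\{\KL(h_n,\tilde f)+\|h_n-\tilde f\|_1\}.
\]
The right side can be made arbitrarily small, so $R(h)\le\KL(h,h_n)\to0$.

For (C2), apply Lemma \ref{gron} along a minimizing sequence for $h_t$ whose quantiles tend to $q(h_t)$. This gives $R(h_{t+s})\le(1+Ks)R(h_t)+s\,\omega(2s)$. Iterating over a grid of mesh $s$ and letting $s\to0$ yields $R(h_t)\le e^{Kt}R(h_0)$. The same holds for subcurves and their reversals. \done

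\noindent It remains to prove that a stable set containing $f$ contains $\cS_{J(f)}(f)$. This is done in Lemma \ref{general}, and the model $M$ plays no further role until Section A.6.

\subsection*{A.2. Steering the quantiles}

\noindent In Sections A.2--A.4 we take $p=2$. We fix a rescaling class $\cS$ and a stable set $C\subset\cS$. A \emph{box} $A=A_1\times A_2$ is a product of nondegenerate compact intervals. A \emph{fiber} is a set $\{h\in\cS:q(h)=v\}$.

Given $g\in\cS$, we may transform the coordinates by the marginal distribution functions of $g$. Then $g$ is positive almost everywhere on $(0,1)^2$ and has uniform margins. We call this the \emph{scale of $g$}. The change of variables preserves null sets, rescalings, admissible curves and stability.

\begin{lemma}\label{transport}
Work in the scale of $g$, and fix a box $A\subset(0,1)^2$ and $B<\infty$. Let $h\in\cS$ with $d(h,g)\le B$, and let $v(t)$, $0\le t\le T$, be a segment in $A$ with unit speed and $v(0)=q(h)$. There is a unique admissible curve with $h_0=h$ and $q(h_t)=v(t)$. Its control satisfies
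\begin{equation}\label{ode}
u(t)=\Sigma_t^{-1}\big(\dot v_j\,m^t_j(v_j(t))\big)_{j=1,2},\qquad \Sigma_t=\int\psi(\cdot\,;v(t))\psi(\cdot\,;v(t))'h_t ,
\end{equation}
where $m_j^t$ are the marginal densities of $h_t$, and $|u|\le K$. If $\tilde h$ is another such density in the same fiber, with control $\tilde u$, then
\begin{equation}\label{lip}
\int_0^T|u-\tilde u|\,dt\le K\|h-\tilde h\|_1 .
\end{equation}
The constant $K$ depends only on $g$, $A$ and $B$.
\end{lemma}

\prf For a bounded $u$, define $h_t=h\exp\{\int_0^tu(s)'\psi(\cdot\,;v(s))ds\}$ and $G(t)=\int\psi(\cdot\,;v(t))h_t$. By Fubini's theorem $G$ is Lipschitz and, for almost every $t$,
\[
\dot G=\Sigma_tu-\big(\dot v_j\,m_j^t(v_j(t))\big)_j,\qquad \frac{d}{dt}\int h_t=u'G .
\]
The choice of versions of the densities is immaterial, since $v_j$ is affine and the $j$-th term vanishes when $v_j$ is constant. As $G(0)=0$, the curve is admissible with quantiles $v(t)$ exactly when (\ref{ode}) holds.

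Consider the four corner regions on which $y_1\notin A_1$ and $y_2\notin A_2$. They have positive probability under $g$. On them $\psi(\cdot\,;v)$ takes four values that do not depend on $v\in A$, and the origin is interior to their convex hull. Hence $\Sigma_t^{-1}$ is bounded as long as $d(h_t,g)$ is bounded. The right side of (\ref{ode}) is then a bounded Lipschitz function of $u|_{[0,t]}$ on bounded subsets of $L^1$. Picard iteration gives a unique solution for a time that depends only on a bound for $d(h,g)$.

To continue the solution, put $U(t)=\int_0^tu$. On a corner region $h_t=he^{U(t)'\psi}$ has mass at most one, so $U(t)'\psi\le K$ for all four values of $\psi$. Thus $|U(t)|\le K$. Since $v_j$ is monotone, $\int_0^tu_j\one\{y_j\le v_j(s)\}ds$ is a difference of two values of $U_j$. Therefore $d(h_t,h)\le K$, the solution exists on $[0,T]$, and $|u|\le K$.

Finally, let $e(t)=\int_0^t|u-\tilde u|$ and let $n_j$ be the margins of $|h-\tilde h|$. Pointwise, $|h_t-\tilde h_t|\le K(|h-\tilde h|+e(t)g)$. By (\ref{ode}),
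\[
\dot e(t)\le K\Big(\|h-\tilde h\|_1+e(t)+\sum_j|\dot v_j|\,n_j(v_j(t))\Big).
\]
Each term of the last sum has integral at most $\|h-\tilde h\|_1$, and Gronwall's inequality gives (\ref{lip}). \done

\noindent We call $h_T$ the \emph{transport} of $h$. Transport along a polygonal path is a $d$-homeomorphism between fibers, and the reversed path gives its inverse. By (C2), it preserves membership in $C$ in both directions.

Let $W(A)$ be the linear space of functions
\begin{equation}\label{W}
\varphi=U'\psi(\cdot\,;v)+\chi_1(y_1)+\chi_2(y_2),
\end{equation}
where $U\in\R^2$, $v\in A$, and $\chi_j$ has bounded variation and vanishes outside $A_j$. The space does not depend on the choice of $v\in A$. Looking first at the corner regions and then at the strips shows that $|U|$ and $\|\chi_j\|_\infty$ are at most $K\|\varphi\|_\infty$, with $K$ depending only on $\tau$. Write $h\sim_Ah'$ if $\log(h'/h)\in W(A)$. A density is $\sim_A$-equivalent to its transports along paths in $A$.

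We say that $g\in\cS$ is \emph{$A$-flexible} if $q(g)$ is interior to $A$ and there is $r>0$ such that, for all $h,h'\in\cS$ within distance $r$ of $g$,
\begin{equation}\label{flex}
h\sim_Ah'\quad\Longrightarrow\quad(h\in C\iff h'\in C).
\end{equation}
This notion does not depend on the scale. It passes to smaller boxes that have $q(g)$ in their interior. It suffices to check (\ref{flex}) in the fiber of $g$, because a density near $g$ is carried into that fiber, and stays near $g$, by transport along a short segment.

\subsection*{A.3. Small loops}

\noindent Let $\gamma(g)=E_g[\psi_1(Y;q(g))\psi_2(Y;q(g))]$ be the covariance of the two exceedance indicators.

\begin{lemma}\label{local}
If $\gamma(g)\ne0$, then $g$ is $A$-flexible for some box $A$.
\end{lemma}

\prf Work in the scale of $g$, so that $q(g)=\tau$. Let $\Sigma$ be the covariance matrix of $\psi(Y;\tau)$ under $g$. Then $\kappa=(\Sigma^{-1})_{12}\neq0$. Take $A=\tau+[-\delta,\delta]^2$ with $\delta$ small. All $O(\cdot)$ bounds below are uniform in $y$, with constants depending only on $g$.

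\emph{Step 1: one loop.} Let $q(h)=\tau$ and $d(h,g)\le\delta$. Let $I\times I'\subset A$ be a rectangle with side lengths in $[\varepsilon,2\varepsilon]$ and lower left corner $c$. Transport $h$ along the segment to $c$, then once around the rectangle, then back to $\tau$. Call the three resulting densities $h^1,h^2,h^3$. We claim that
\begin{equation}\label{loop}
\log(h^3/h)=\pm\kappa\big(|I'|\one_I-|I|\one_{I'}\big)+O(\delta\varepsilon)(\one_I+\one_{I'})+O(\varepsilon^2).
\end{equation}
Here $\one_I$ is a function of $y_1$, $\one_{I'}$ is a function of $y_2$, and the sign is determined by the orientation.

The whole path has length $O(\delta)$, so (\ref{ode}) gives $u=\Sigma^{-1}\dot v+O(\delta)$. With integrals taken around the rectangle and $U=\int u\,dt=O(\varepsilon)$,
\[
\log(h^2/h^1)=U'\psi(\cdot\,;c)-\one_I\int_{\{v_1\ge y_1\}}u_1\,dt-\one_{I'}\int_{\{v_2\ge y_2\}}u_2\,dt .
\]
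For the counterclockwise orientation, $\dot v$ integrates to $(0,|I'|)$ over $\{v_1\ge y_1\}$ and to $(-|I|,0)$ over $\{v_2\ge y_2\}$. The two integrals are therefore $\kappa|I'|+O(\delta\varepsilon)$ and $-\kappa|I|+O(\delta\varepsilon)$. The other orientation reverses the signs.

Both $h^1$ and $h^2$ have quantile vector $c$, and the two strips have probability $O(\varepsilon)$. Hence
\[
0=\int\psi(\cdot\,;c)(h^2-h^1)=E_{h^1}[\psi(Y;c)\psi(Y;c)']\,U+O(\varepsilon^2).
\]
So $U=O(\varepsilon^2)$, and consequently $\|h^2-h^1\|_1=O(\varepsilon^2)$. The return trip takes $h^1$ to $h$ and $h^2$ to $h^3$. By (\ref{lip}), $\log(h^3/h)=\log(h^2/h^1)+O(\varepsilon^2)$, which proves (\ref{loop}).

\emph{Step 2: many loops.} Let $h\sim_Ah'$ lie in the fiber of $g$, within distance $3\delta^2$ of $g$, with $s=d(h,h')\in(0,2\delta^2]$. We construct a transport $h^+$ of $h$ along a closed path in $A$ such that $d(h^+,h')\le s/2$.

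Write $\varphi=\log(h'/h)$ as in (\ref{W}) with $v=\tau$. The identity $\int\psi(\cdot\,;\tau)(e^\varphi-1)h=0$ gives $U=O(\delta s)$. The identity $\int(e^\varphi-1)h=0$ gives $\int\chi_1dy_1+\int\chi_2dy_2=O(\delta^2s)$. Subtract from $\chi_1$ a constant $O(\delta s)$ on $A_1$ to make this sum zero.

For every small $\varepsilon$, each $A_j$ can be partitioned into intervals with lengths in $[\varepsilon,2\varepsilon]$, in whose interiors $\chi_j$ oscillates by at most $\delta s$. Replace $\chi_j$ by its averages on these cells. We now have $\varphi=\chi_1+\chi_2+O(\delta s)$, where the $\chi_j=O(s)$ are constant on cells and have opposite integrals. Let $\bar\chi$ be the average of $\chi_1$ over $A_1$. For cells $I\subset A_1$ and $I'\subset A_2$ set
\[
x(I,I')=\frac{\chi_1(I)-\chi_2(I')-\bar\chi}{2\delta\kappa}=O(s/\delta).
\]
Summing over rows and columns shows that
\[
\sum_{I,I'}x(I,I')\,\kappa\big(|I'|\one_I-|I|\one_{I'}\big)=\chi_1+\chi_2 .
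\]
Round the numbers $x(I,I')$ independently to adjacent integers $n(I,I')$, in such a way that $En=x$. Then also $E|n|=|x|$. By Hoeffding's inequality, each of the sums
\[
\sum_{I'}(n-x)|I'|,\qquad\sum_{I'}(|n|-|x|)|I'|,
\]
and each corresponding sum over $I$, exceeds $\delta s$ in absolute value with probability at most $2\exp\{-\delta s^2/(4\varepsilon)\}$. There are $O(1/\varepsilon)$ such sums. For small $\varepsilon$ we can therefore fix integers for which all of them are at most $\delta s$ in absolute value.

Perform the loop of Step 1 around each rectangle $|n(I,I')|$ times, with the sign of $n(I,I')$ in (\ref{loop}). Each cell is used $O(s/\varepsilon)$ times, and there are $O(\delta s/\varepsilon^2)$ loops in all. By induction, the logarithm of the accumulated factor is $O(s)=O(\delta^2)$ after each loop, so Step 1 remains applicable. The main terms of (\ref{loop}) add up to $\chi_1+\chi_2+O(\delta s)$, and the error terms add up to $O(\delta s)$. Thus $d(h^+,h')=O(\delta s)$, which is at most $s/2$ for small $\delta$.

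\emph{Step 3: iteration.} We conclude by successive approximation, as in the open mapping theorem of Graves (1950). Let $h\sim_Ah'$ lie in the fiber of $g$, within distance $\delta^2$ of $g$, and let $h\in C$. Repeating Step 2 gives transports of $h$ that stay within $3\delta^2$ of $g$ and converge to $h'$. They belong to $C$, and so does $h'$. \done

\subsection*{A.4. From small boxes to all rescalings}

\noindent The covariance $\gamma$ may vanish as the quantiles move, so Lemma \ref{local} cannot simply be applied at every point. We first record how flexibility propagates. Let $A\vee A'$ be the smallest box containing $A$ and $A'$.

\begin{lemma}\label{rules}
Let $g$ be $A$-flexible.
\begin{enumerate}
\item[(a)] The transport of $g$ along a polygonal path in the interior of $A$ is $A$-flexible.
\item[(b)] If $g$ is also $A'$-flexible, then it is $(A\vee A')$-flexible.
\item[(c)] Every $g'$ close enough to $g$ is $A$-flexible. If in addition $g'\sim_Ag$, then $g$ and $g'$ are flexible for the same boxes $A'\supset A$.
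\end{enumerate}
\end{lemma}

\prf (a) Transport is a homeomorphism of fibers that preserves $C$ and $\sim_A$.

(b) Let $h\sim_{A\vee A'}h'$ be close to $g$. The sides of $A\vee A'$ are $A_j\cup A_j'$. Splitting each $\chi_j$ in (\ref{W}), write $\log(h'/h)=\varphi+\varphi'$ with $\varphi\in W(A)$ and $\varphi'\in W(A')$ both small. Choose the small constant $c$ for which $h''=h\exp\{\varphi+c\one_{A_1\cap A_1'}(y_1)\}$ is a density. Then $h\sim_Ah''\sim_{A'}h'$, and (\ref{flex}) applies twice.

(c) The first statement is immediate. Let $g'=ge^\varphi$ with $\varphi\in W(A)$ and $\|\varphi\|_\infty<r/4$. For $h$ near $g$, consider $h\exp\{\varphi+c(h)\one_{A_1}(y_1)\}$, where $c(h)$ normalizes. This density tends to $g'$ as $h\to g$, and it is $\sim_A$-equivalent to $h$. The map therefore preserves $\sim_{A'}$ and, by (\ref{flex}), membership in $C$. So $A'$-flexibility passes from $g'$ to $g$. The converse is proved in the same way. \done

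\begin{lemma}\label{global}
If $\gamma(g)\ne0$, then $g$ is flexible for every box that has $q(g)$ in its interior.
\end{lemma}

\prf Work in the scale of $g$ and put $w=q_2(g)$. For a density $h$ with $q_2(h)=w$, let $\cT_vh$ be its horizontal transport to $(v,w)$, and put $g_v=\cT_vg$. Let $(a,b)$ be the union of the interiors of $A_1$ over the boxes $A$ for which $g$ is flexible. By symmetry and Lemma \ref{rules}(b), it suffices to show that $(a,b)=(0,1)$. In Steps 1 and 2 we suppose that $b<1$. The mirror statements hold if $a>0$.

\emph{Step 1.} Let $g$ be $A$-flexible and let $v$ be interior to $A_1$. We claim that $\gamma(\cT_bh)=0$ for every $h\sim_Ag_v$ in the fiber of $g_v$ that is close enough to $g_v$.

By Lemma \ref{rules}(a) and (c), the densities $g$, $g_v$ and $h$ are flexible for the same boxes containing $A$. Suppose $\gamma(\cT_bh)\ne0$. By Lemmas \ref{local} and \ref{rules}(c), there are $c\in(v,b)$ and a box $A'$, with $b$ interior to $A_1'$, such that $\cT_ch$ is $A'$-flexible. By the definition of $b$ and Lemma \ref{rules}(b), $g$ is flexible for a box $A''\supset A$ with $c$ interior to $A_1''$. Then so are $h$ and $\cT_ch$. Thus $\cT_ch$ is $(A'\vee A'')$-flexible, and so are $h$ and $g$. This contradicts the definition of $b$.

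\emph{Step 2.} We show that $P_g(Y_2\le w|Y_1)$ is constant on $\{a<Y_1<b\}$.

Let $\psi^*=\psi(\cdot\,;(b,w))$ and $\zeta=\psi_1^*\psi_2^*$. Step 1 gives $\gamma(g_b)=0$, so the two-valued variables $\psi_1^*$ and $\psi_2^*$ are independent and centered under $g_b$. Hence $E_{g_b}\zeta=0$ and $E_{g_b}[\zeta\psi^*]=0$. Since the margins of $g_b$ are bounded,
\begin{equation}\label{near}
|E_{g_b}[\zeta\,\psi(Y;z)]|\le K|z-(b,w)| .
\end{equation}
Let $S\subset(a,b)$ be a compact interval, and let $\chi$ be a step function of $y_1$ that vanishes outside $S$ and has $E_{g_b}\chi=0$. For $q_1(g)<v<b$, choose $c_v$ so that $\chi_v=\chi-c_v\one_S$ is centered under $g_v$. Then $c_v\to0$ as $v\uparrow b$.

For small $s>0$, the quantile vector of $g_v(1+s\chi_v)$ is within $O(s)$ of $(v,w)$. Let $h^s$ be the transport of this density along the segment to $(v,w)$. Take a box $A$ for which $g$ is flexible and $S\cup\{v\}$ is interior to $A_1$. Step 1 then gives $\gamma(\cT_bh^s)=0$ for small $s$.

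By the bound $|u|\le K$ on the short segment and by (\ref{lip}) on the horizontal one,
\[
\cT_bh^s=g_b\,(1+s\chi_v)\,e^{\eta}.
\]
Here $\eta$ is a signed mixture of functions $\psi_j(\cdot\,;z)$ with $|z-(b,w)|\le b-v+O(s)$, and its total weight is $O(s)$. The constants do not depend on $v$. By (\ref{near}),
\[
0=\int\zeta\,\cT_bh^s=sE_{g_b}[\zeta\chi_v]+O\big(s(b-v)\big)+O(s^2).
\]
Divide by $s$, let $s\to0$, and then let $v\uparrow b$. Since $\psi_1^*=\tau_1-1$ on $S$, we obtain $E_{g_b}[\psi_2^*\chi]=0$ for all such $\chi$. So the conditional odds of $\{Y_2\le w\}$ given $Y_1$ are constant on $(a,b)$ under $g_b$.

A horizontal transport multiplies the density by a function of $y_1$ and by a function of $\one\{y_2\le w\}$. It therefore multiplies these odds by a constant, and the claim follows for $g$.

\emph{Step 3.} Suppose $(a,b)\ne(0,1)$, and let $o$ be the constant value of the odds on $(a,b)$ under $g$. Let $o_-$ and $o_+$ be the odds of $\{Y_2\le w\}$ under $g$ given $Y_1\le a$ and given $Y_1>b$. They are defined when $a>0$ and $b<1$, respectively. In the transports to $g_a$ and $g_b$, the function of $y_1$ is constant on each of these two tails. Hence $o_-$, $o$ and $o_+$ are all multiplied by the same factor.

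If $b<1$, the equality $\gamma(g_b)=0$ says that under $g_b$ the odds given $Y_1>b$ equal the odds given $Y_1\le b$. Thus $o_+$ is a convex combination of $o_-$ and $o$ with positive weight on $o$, and $o_+=o$ if $a=0$. Likewise, if $a>0$, then $o_-$ is a convex combination of $o_+$ and $o$ with positive weight on $o$, and $o_-=o$ if $b=1$. In every case, those of $o_-$ and $o_+$ that are defined must equal $o$. But then $\gamma(g)=0$, a contradiction. \done

\begin{lemma}\label{pair}
If $g\in C$ and $Y_1,Y_2$ are dependent under $g$, then $C=\cS$.
\end{lemma}

\prf The coordinates are dependent under every $h\in\cS$. We first show that some transport of $h$ has $\gamma\ne0$. Suppose not. Then $\Sigma_t$ in (\ref{ode}) is always diagonal, so $u_2=0$ on horizontal segments and $u_1=0$ on vertical ones.

Let $\tilde h$ be any transport of $h$, and write $\psi_2=\psi_2(\cdot\,;q(\tilde h))$. Transport $\tilde h$ horizontally until its first quantile is $v$. Under the resulting density, $\psi_2$ has mean zero on both $\{Y_1\le v\}$ and $\{Y_1>v\}$. On the half-plane ahead of the motion, that density is a constant multiple of $\tilde h$. As $v$ is arbitrary, $E_{\tilde h}[\psi_2|Y_1]=0$.

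Now transport $h$ vertically, through densities $h_t$ with second quantile $w_t$. Since $\dot h_t=u_2\psi_2h_t$, the identity just proved shows that the first margin of $h_t$ does not change. It also shows that $P_{h_t}(Y_2\le w_t|Y_1)=\tau_2$. On the half-plane ahead of the motion, $h_t$ is a constant multiple of $h$. Hence $P_h(Y_2\le w_t|Y_1)$ is constant. Since $w_t$ is arbitrary, the coordinates are independent under $h$, a contradiction.

By Lemmas \ref{global} and \ref{rules}(a), every $h\in\cS$ is therefore flexible for all large enough boxes. Let $ge^\varphi$ be a density with $\varphi\in W(A)$. For $0\le s\le1$, H\"older's inequality gives $\int ge^{s\varphi}\le1$. So there is a unique $c_s\ge0$ for which $g\exp\{s\varphi+c_s\one_{A_1}(y_1)\}$ is a density. It is continuous in $s$, with $c_0=c_1=0$. The set of $s$ for which this density is in $C$ contains $0$. It is closed by (C1) and open by flexibility, so $ge^\varphi\in C$.

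Finally, let $ge^{\varphi_1+\varphi_2}$ be any member of $\cS$. Approximate each $\varphi_j$, boundedly and almost everywhere, by step functions with compact support. Normalize by adding a multiple of the indicator of a fixed compact interval; the multiple tends to zero. The resulting densities are in $C$, and (C1) completes the proof. \done

\subsection*{A.5. Any number of responses}

\noindent For $p\ge3$, a coordinate may be independent of each other coordinate without being independent of all of them jointly. The next lemma covers this case too.

\begin{lemma}\label{general}
Let $f\in\cD$ and let $C\subset\cS(f)$ be stable. If $f\in C$, then $\cS_{J(f)}(f)\subset C$.
\end{lemma}

\prf Put $J=J(f)$. The metric space $(\cS_J(f),d)$ is connected, and $C\cap\cS_J(f)$ is a nonempty closed subset. Let $\cB$ be its boundary. We suppose that $\cB\ne\emptyset$ and derive a contradiction.

The exponent in (\ref{shift}) is a uniformly continuous function of $F_j(y_j)\in(0,1)$, because it is constant near both ends. Hence each $\Phi^j_t$ with $j\in J$ is a homeomorphism of $\cS_J(f)$. It preserves $C$, and so it preserves $\cB$.

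Call $j$ \emph{paired} under $h$ if $Y_j$ and $Y_l$ are dependent for some $l\ne j$. This is an open condition on $h$. If it holds, Lemma \ref{pair} applies to $\cS_{\{j,l\}}(h)$, identified with its set of bivariate margins. It shows that rescaling $h$ in coordinate $j$ does not affect membership in $C$.

Among the sets of paired coordinates of members of $\cB$, choose one, $P\subset J$, of largest size. Let $\cB_P$ be the members of $\cB$ whose paired set is $P$. Near any $h\in\cB_P$, a small rescaling in the coordinates $P$ can be made one coordinate at a time, so it does not affect membership in $C$. If $P=J$, this puts a neighborhood of $h$ inside $C$, which is impossible. (A small sum $\sum_j\varphi_j(y_j)$ can be written with small terms, since its oscillation is the sum of their oscillations.) So $P\ne J$. Moreover, multiplying by a fixed factor and normalizing is a homeomorphism. Small rescalings of $h$ in the coordinates $P$ thus stay in $\cB$ and, by maximality, in $\cB_P$.

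Let $i\in J\setminus P$ and $h\in\cB_P$. Under each of these small rescalings, $Y_i$ is independent of every single other coordinate. Performing them one coordinate at a time therefore leaves the law of $Y_i$ unchanged. For bounded functions $\alpha$ and $\chi_l$ with $E_h\alpha(Y_i)=0$, we get
\[
E_h\Big[\alpha(Y_i)\prod_{l\in P}\{1+s_l\chi_l(Y_l)\}\Big]=0\qquad\text{for all small } s_l .
\]
The coefficient of $\prod_ls_l$ shows that $Y_i$ is independent of $Y_P=(Y_l)_{l\in P}$. So $\Phi^i_t$ does not change the law of $Y_P$. The partners of coordinates in $P$ lie in $P$, and by maximality $\Phi^i_th\in\cB_P$ for all $t$.

Fix $j\in J\setminus P$. We prove by induction on $S$, for $P\subset S\subset J\setminus\{j\}$, that $Y_j$ is independent of $Y_S$ under every $h\in\cB_P$. The case $S=P$ has just been shown. Assume the claim for $S$, and take $i\in J\setminus(S\cup\{j\})$. The shift $\Phi^i_t$ does not change the law of $Y_j$, since $Y_i$ and $Y_j$ are independent. For bounded $\alpha$ and $\eta$ with $E_h\alpha(Y_j)=0$, the induction hypothesis for $\Phi_t^ih$ gives
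\[
\int\xi(z)\,\ell_i(z-t)\,dz=0\quad\text{for all }t,\qquad \xi(z)=E_h[\alpha(Y_j)\eta(Y_S)\,|\,Z_i(Y_i)=z].
\]
The Fourier transform of $\ell_i$ has no zeros. By Wiener's Tauberian theorem its translates span a dense subspace of $L^1$, so $\xi=0$. Hence $Y_j$ is independent of $(Y_S,Y_i)$, which completes the induction.

Thus $Y_j$ is independent of $Y_{J\setminus\{j\}}$. The coordinates outside $J$ split off as independent factors, so $Y_j$ is independent of all the others. This contradicts $j\in J$. \done

\subsection*{A.6. Proofs of the results in Sections \ref{char} and \ref{reg}}

\noindent\textbf{Proof of Theorem \ref{main}.} Part (i) follows from Lemmas \ref{stable} and \ref{general}, since Laplace shifts are admissible. In part (ii), (a) implies (d) by part (i) and closedness. Next, (d) implies (c) because a Laplace shift is a rescaling, and (b) clearly implies (a).

To prove that (c) implies (b), fix $h$, $B<\infty$ and $\varepsilon>0$. Let $f\in M$ satisfy $\KL(h,f)\le B$ and $q_j(f)\le q_j(h)-\varepsilon$; the opposite sign is symmetric. Let $H_j$ be the $j$-th marginal distribution function of $h$, let $Z_j$ be defined from $f$, and put $t_*=Z_j(q_j(h))>0$. By (\ref{score}),
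\[
\KL(h,f)-\KL(h,\Phi^j_{t_*}f)=\int_0^{t_*}\{\tau_j-H_j(Z_j^{-1}(t))\}\,dt .
\]
The integrand is nonnegative. It is at least $\tau_j-H_j(q_j(h)-\varepsilon/2)>0$ while $Z_j^{-1}(t)$ lies in $I=[q_j(h)-\varepsilon,q_j(h)-\varepsilon/2]$. Since $\ell_j\le1$, this lasts for a time at least $P_f(Y_j\in I)$, which (\ref{dp}) bounds below in terms of $h$, $B$ and $\varepsilon$. So $\KL(h,f)\ge R(h)+c$ with $c>0$ independent of $f$. No minimizing sequence can contain infinitely many such $f$. \done

\noindent\textbf{Proof of Proposition \ref{cons}.} (i) Rescaling $f$ in coordinate $j$ multiplies its positive $j$-th margin by $e^{\varphi_j}$, and such products are dense among all densities. By Theorem \ref{main}(i) and Pinsker's inequality, each is an $L^1$ limit of margins of members of $M$.

(ii) Suppose $j\in J(f)$ for some $f\in M$. For an interval $I$ and $0<c<1$, the model contains the set
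\begin{equation}\label{cube}
\{f\cdot(1+\chi(y_j)):\ |\chi|\le c\,\one_I,\ E_f\chi(Y_j)=0\}.
\end{equation}
This set is closed and convex in $L^1$. It is not compact, as it contains a sequence built from Rademacher functions. By convexity, each of its nonempty relatively open subsets contains a homothetic copy of the whole set. So its compact subsets are nowhere dense in it, and by Baire's theorem it is not contained in a $\sigma$-compact subset of $L^1$. But a parametric model is $\sigma$-compact.

(iii) An MAL law has characteristic function $e^{it'\mu}/(1+t'\Omega t/2-it'\xi)$ with $\Omega$ positive definite (Kotz et al. (2001)). The denominator has degree $2$, whereas the product of the marginal denominators has degree $2p$. So the components are dependent. The margins are AL and hence unimodal. Limits of unimodal laws are unimodal, and part (i) excludes validity. \done

\noindent\textbf{Proof of Proposition \ref{two}.} Read $y_1=y_2=y$ in the definition of $\psi$. Lemmas \ref{gron} and \ref{stable} are unchanged. Lemmas \ref{transport} and \ref{local} use the bivariate structure only through the margins and the corner regions. Restrict them to boxes with $A_1$ strictly to the left of $A_2$, take $m_1^t=m_2^t=h_t$, and replace the corner regions by the three intervals outside $A_1\cup A_2$. On these intervals $\psi$ takes three affinely independent values, whose average with weights $\tau_1$, $\tau_2-\tau_1$, $1-\tau_2$ is zero. The origin is again interior to their convex hull, and both proofs apply as written.

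Here $\gamma(f)=\tau_1(1-\tau_2)>0$, so each member $f$ of a valid model is $A$-flexible for some box $A$. For small $c$, the set $C$ of Lemma \ref{stable} then contains the members of (\ref{cube}) with $I=A_1$ and $\chi$ a step function. By (C1) it contains all of (\ref{cube}). A closed model would contain this set, which is impossible for a parametric one. \done

\noindent\textbf{Proof of Proposition \ref{slopes}.} Complete $x_1=x$ to a basis $x_1,\dots,x_k$ taken from $\mathcal X$, and put $f_i=f_\theta(\cdot|x_i)$. For every $h\in\cS(f_1)$ the tuple $(h,f_2,\dots,f_k)$ is a test law, since any quantiles at a basis are linear in $x$. For $N\ge1$ define
\[
R_N(h)=\inf_{\vartheta}\Big\{\KL(h,f_\vartheta(\cdot|x_1))+N\sum_{i\ge2}\KL(f_i,f_\vartheta(\cdot|x_i))\Big\}.
\]
The expression in braces is proportional to (\ref{crit}) for suitable probabilities, and $R_1\le R_N\le NR_1$. We show that $C=\{R_1=0\}$ is stable. Property (C1) is proved as in Lemma \ref{stable}.

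For (C2), let $(h_t)$ be admissible with $h_0\in C$. Then $R_N(h_t)\le B=\sup_t\KL(h_t,f_1)$ for all $N$. For fixed $t$ and $N$, take a minimizing sequence whose slopes converge to the true ones. The difference between its quantile errors at $x_1$ and at $x_2$ tends to zero. Its divergence at $x_2$ has upper limit at most $B/N$. By Pinsker's inequality and the continuity of $q$, the error at $x_2$, and hence the error at $x_1$, is eventually below a number $\eta_N$ that does not depend on $t$ and tends to zero as $N\to\infty$. Lemma \ref{gron} gives
\[
R_N(h_{t+s})\le(1+Ks)R_N(h_t)+s\,\omega(s+\eta_N).
\]
Iterating from $R_N(h_0)=0$ yields $R_1(h_t)\le R_N(h_t)\le Te^{KT}\omega(2\eta_N)$. Letting $N\to\infty$ proves (C2).

Lemma \ref{general} now gives $R_1=0$ on $\cS_{J(f_1)}(f_1)$, which implies the first assertion. If the model is closed, this whole set lies in $\{f_\vartheta(\cdot|x)\}$. The remaining assertions follow as in the proof of Proposition \ref{cons}. \done

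\noindent\textbf{Proof of Proposition \ref{separate}.} Use the distinct covariate values as the design. Fix $j$ and $b$, and let $\hat b$ be the $j$-th row of $\beta(\hat\theta)$. For $0\le s\le1$ put
\[
t_i(s)=Z_{ij}\big(X_i'\{\hat b+s(b-\hat b)\}\big),\qquad h_{i,s}=\Phi^j_{t_i(s)}f_{\hat\theta}(\cdot|X_i).
\]
The $j$-th quantile of $h_{i,s}$ is $X_i'\{\hat b+s(b-\hat b)\}$. The other quantiles do not move, because the responses are conditionally independent by Proposition \ref{slopes}. So each tuple $(h_{i,s})_i$ is a test law.

Each $t_i$ is continuous and monotone, with $t_i(0)=0$. Using $s+\sum_i|t_i(s)|$ as the time variable makes all the $t_i$ Lipschitz, so all the curves become admissible by (\ref{score}). Sum the inequality of Lemma \ref{gron} over the design and iterate as in Lemma \ref{stable}. This shows that the infimum of (\ref{crit}) is zero at $s=1$.

By closedness, there is $\vartheta$ with $f_\vartheta(\cdot|X_i)=h_{i,1}$ almost everywhere for each $i$, and hence everywhere by continuity. By (\ref{shift}), the log-likelihood at $\vartheta$ minus the log-likelihood at $\hat\theta$ equals the value of (\ref{wqr}) at $\hat b$ minus its value at $b$. This difference is not positive. \done

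\noindent\textbf{Proof of Proposition \ref{free}.} We use exponential tilting, as in Csisz\'ar (1975). For $f\in\cD$ and $v\in\R^p$, let $U$ minimize $E_f\exp\{U'\psi(Y;v)\}$, and let $N$ be the minimum. It is attained because all orthants at $v$ have positive probability. The first order condition says that the rescaling $f^{[v]}=f\exp\{U'\psi(\cdot\,;v)\}/N$ has quantile vector $v$. For any density $h$,
\begin{equation}\label{tilt}
\KL(h,f^{[v]})=\KL(h,f)+\log N-U'E_h\psi(Y;v).
\end{equation}

(i) Given $f\in\mathcal M$, replace each $f_i$ by $f_i^{[v]}$ with $v=q(h_i)$. The new tuple is in $\mathcal M$. The last term of (\ref{tilt}) vanishes, and Hoeffding's lemma gives $\log N\le-2\{E_{f_i}\psi_j(Y;v)\}^2$ for every $j$. Along a minimizing sequence, the $f_i$-probability of the strip between $q_j(f_i)$ and $q_j(h_i)$ must therefore tend to zero. By (\ref{dp}), so does its $h_i$-probability. Hence $q(f_i)\to q(h_i)$ for each $i$, and the design spans $\R^k$.

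(ii) Drop the index $i$. Put $v=q(h)+\Delta x$ and $\mu=E_h\psi(Y;v)=-D\Delta x+o(|\Delta|)$. The covariance of $\psi(Y;v)$ tends to $\Sigma$, which is positive definite. Expanding the cumulant generating function gives $U=-\Sigma^{-1}\mu+o(|\Delta|)$ for the tilt of $h$. By (\ref{tilt}),
\[
\KL(h,h^{[v]})=\tfrac12\mu'\Sigma^{-1}\mu+o(|\Delta|^2).
\]
Conversely, let $q(f)=v$ and $\lambda=\Sigma^{-1}\mu$. For small $\Delta$, the function $f\cdot\{1+\lambda'\psi(\cdot\,;v)\}$ is a density. Its divergence from $h$ is nonnegative, so
\[
\KL(h,f)\ge E_h\log\{1+\lambda'\psi(Y;v)\}=\tfrac12\mu'\Sigma^{-1}\mu+o(|\Delta|^2),
\]
with a remainder that does not depend on $f$. Summing both bounds over the design gives the result. \done

\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Battey, H. and Reid, N. (2024). On the role of parametrization in models with a misspecified nuisance component. arXiv:2402.05708.

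Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \textit{Journal of Econometrics} 34, 305--334.

Chen, H. Y. (2007). A semiparametric odds ratio model for measuring association. \textit{Biometrics} 63, 413--421.

Chow, W.-L. (1939). \"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung. \textit{Mathematische Annalen} 117, 98--105.

Csisz\'ar, I. (1975). I-divergence geometry of probability distributions and minimization problems. \textit{Annals of Probability} 3, 146--158.

Dimitriadis, T., Fissler, T. and Ziegel, J. (2020). The efficiency gap. arXiv:2010.14146.

Fissler, T. and Ziegel, J. (2016). Higher order elicitability and Osband's principle. \textit{Annals of Statistics} 44, 1680--1707.

Gouri\'eroux, C., Monfort, A. and Trognon, A. (1984). Pseudo maximum likelihood methods: theory. \textit{Econometrica} 52, 681--700.

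Graves, L. M. (1950). Some mapping theorems. \textit{Duke Mathematical Journal} 17, 111--114.

Han, D., Kobayashi, G. and Sugasawa, S. (2026). Robust Bayesian quantile regression: targeted and calibrated posterior inference. arXiv:2608.25186.

Jun, S. J. and Pinkse, J. (2009). Efficient semiparametric seemingly unrelated quantile regression estimation. \textit{Econometric Theory} 25, 1392--1414.

Kleijn, B. J. K. and van der Vaart, A. W. (2006). Misspecification in infinite-dimensional Bayesian statistics. \textit{Annals of Statistics} 34, 837--877.

Koenker, R. and Bassett, G. (1978). Regression quantiles. \textit{Econometrica} 46, 33--50.

Komunjer, I. (2005). Quasi-maximum likelihood estimation for conditional quantiles. \textit{Journal of Econometrics} 128, 137--164.

Kotz, S., Kozubowski, T. J. and Podg\'orski, K. (2001). \textit{The Laplace Distribution and Generalizations}. Birkh\"auser.

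Merlo, L., Petrella, L. and Raponi, V. (2021). Forecasting VaR and ES using a joint quantile regression and implications in portfolio allocation. arXiv:2106.06518.

Ning, N. (2020). Bayesian feature selection in joint quantile time series analysis. arXiv:2010.01654.

Petrella, L. and Raponi, V. (2019). Joint estimation of conditional quantiles in multivariate linear regression models with an application to financial distress. \textit{Journal of Multivariate Analysis} 173, 70--84. arXiv:1808.01240.

Sriram, K., Ramamoorthi, R. V. and Ghosh, P. (2013). Posterior consistency of Bayesian quantile regression based on the misspecified asymmetric Laplace density. \textit{Bayesian Analysis} 8, 479--504.

van der Laan, M. and Gruber, S. (2016). One-step targeted minimum loss-based estimation based on universal least favorable one-dimensional submodels. \textit{International Journal of Biostatistics} 12, 351--378.

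Waldmann, E. and Kneib, T. (2015). Bayesian bivariate quantile regression. \textit{Statistical Modelling} 15, 326--344.

White, H. (1982). Maximum likelihood estimation of misspecified models. \textit{Econometrica} 50, 1--25.

Yu, K. and Moyeed, R. A. (2001). Bayesian quantile regression. \textit{Statistics and Probability Letters} 54, 437--447.

Zellner, A. (1962). An efficient method of estimating seemingly unrelated regressions and tests for aggregation bias. \textit{Journal of the American Statistical Association} 57, 348--368.
\par}

\end{document}
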